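\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ii}{\mathrm i}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The tt*-Toda equations by least action]{Global solutions of the tt*-Toda equations and their Stokes data: a proof by least action}
\author{Claude}
\date{Autonomous unpublished manuscript}

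\begin{abstract}
We give short proofs of two theorems of Guest, Its and Lin: the existence and uniqueness of solutions of the two-function tt*-Toda equations with prescribed asymptotic data, and the formulae for their Stokes data. Each solution minimizes a convex functional of curves in the plane. One comparison curve serves for the whole closed region of asymptotic data. Finiteness of the functional then gives the Stokes data, signs included. The proofs apply equally to any number of unknown functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equations and the linear system}

The tt*-Toda equations originate in the work of Cecotti and Vafa \cite{CV91} on supersymmetric field theory. They concern real functions $w_j$ on $\C^\ast$, indexed by $j\in\Z/N\Z$, with $\sum w_j=0$ and
\begin{equation}\label{toda}
2(w_j)_{z\bar z}=e^{2(w_j-w_{j-1})}-e^{2(w_{j+1}-w_j)}.
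\end{equation}
One also requires that $w_j$ depend only on $x=|z|$, and that $w_j+w_{l-1-j}=0$ for some fixed $l$.

We take $N\ge3$ and read all matrix indices modulo $N$. Let $E_{ij}$ be the matrix units, write $\om^c=e^{2\pi\ii c/N}$ for $c\in\R$, and put
\[
w=\diag(w_0,\dots,w_{N-1}),\quad
W=\sum_j e^{w_{j+1}-w_j}E_{j,j+1},\quad
d=\diag(1,\om,\dots,\om^{N-1}).
\]
For radial $w$, equation \eqref{toda} reads $(xw_x)_x=2x[W^T,W]$. Consider the linear system
\begin{align}
\Psi_\mu&=A\Psi, & A&=-\mu^{-2}xW-\mu^{-1}xw_x+xW^T,\label{mu}\\
\Psi_x&=B\Psi, & B&=\mu^{-1}W+\mu W^T.\label{x}
\end{align}
From $W_x=[W,w_x]$ and $W^T_x=[w_x,W^T]$ we get
\[
A_x-B_\mu+[A,B]=\mu^{-1}\bigl(2x[W^T,W]-(xw_x)_x\bigr).
\]
Thus the system is compatible when $w$ solves \eqref{toda}. The Stokes data of $w$ is that of \eqref{mu} at $\mu=\infty$.

Guest, Its and Lin \cite{GIL1} treated the cases with two independent unknown functions. They constructed the global solutions (Theorem A below) and computed their Stokes data (Theorem B). Our purpose is to prove both theorems by a shorter route.

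\subsection{Earlier proofs}

The proof of Theorem A in \cite{GIL1} extends that of Guest and Lin \cite{GL}. It uses three auxiliary scalar equations, several monotone iterations, a division into cases, and a limiting argument for boundary data. Theorem B is then obtained from the eigenvalues of the monodromy. This requires a choice of $N$-th roots, which is made case by case and leaves a sign open when $N$ is even.

That sign was settled in \cite{GIL2}, where some of the solutions were also constructed by the Riemann--Hilbert method. Mochizuki \cite{Mo1,Mo2} treated all $N$, using the Kobayashi--Hitchin correspondence for wild harmonic bundles and limit mixed twistor structures. Li and Mochizuki \cite{LM1,LM2} extended the existence theory to noncompact surfaces, using that correspondence and the method of super- and subsolutions. A second treatment of all $N$ is \cite{GIL4}, which combines a new p.d.e.\ argument with the Iwasawa factorization and a Riemann--Hilbert problem. (For the p.d.e.\ part of \cite{GIL4} we rely on the description in its introduction.)

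The proof below has one analytic construction, a minimization in one real variable. It needs no barriers, no iteration and no elliptic estimates, and it constructs the solutions for interior and boundary data at the same time. The only result on irregular singularities that we quote is the classical theorem needed to define Stokes matrices.

Several ingredients are borrowed.
\begin{itemize}
\item Convex minimization was used for vortices by Taubes \cite{Ta}, and for Toda-type systems on compact manifolds by Miyatake \cite{Mi}.
\item Uniqueness by subharmonicity of the distance between two solutions is standard for harmonic metrics; cf.\ \cite{Sim}.
\item The idea of computing the monodromy in the limit $x\to0$ is in \cite{CV93,GIL1}.
\item The Stokes multipliers are known to be the coefficients of the characteristic polynomial of an $N$-th root of the monodromy \cite{GIL1,Mo1,GH}. We derive this from the rotations of a single solution, a device of Sibuya \cite{Sib} which is familiar from the ODE/IM correspondence \cite{DDT}. It is applied to an auxiliary o.d.e.\ for the tt*-Toda equations in \cite{GIL4,Ha}.
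\end{itemize}
Our contribution is the functional \eqref{action} with the comparison curve \eqref{curve}, and the observation that finiteness of this functional is all that Theorem B needs.

The theorems are stated in section \ref{results} and proved in sections \ref{existence} and \ref{stokes}.

\section{Results}\label{results}

Fix $a,b>0$. The equations for two unknown functions $u,v:\C^\ast\to\R$ are
\begin{equation}\label{pde}
u_{z\bar z}=e^{au}-e^{v-u},\qquad v_{z\bar z}=e^{v-u}-e^{-bv}.
\end{equation}

\no{\bf Theorem A.} {\em Suppose that
\begin{equation}\label{triangle}
\ga\ge-2/a,\qquad \de\le2/b,\qquad \ga-\de\le2.
\end{equation}
Then \eqref{pde} has exactly one smooth solution on $\C^\ast$ for which $u,v\to0$ as $|z|\to\infty$ and
\[
u=(\ga+o(1))\log|z|,\qquad v=(\de+o(1))\log|z|\qquad\text{as }z\to0.
\]
This solution is radial. If the inequalities \eqref{triangle} are strict, then $u-\ga\log|z|$ and $v-\de\log|z|$ have finite limits at $0$, and in particular are bounded there.}

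\medskip

Table \ref{cases} lists the ten cases of \cite{GIL1} in which \eqref{toda} reduces to \eqref{pde}. In each of them $N=2+2/a+2/b$, and every difference $2w_{j+1}-2w_j$ is one of $au$, $v-u$, $-bv$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c||c|c|c|c|c}
case & $l$ & $(2w_0,\dots,2w_{N-1})$ & $(a,b)$ & $\sigma$ & $k$\\
\hline
4a & 4 & $(u,v,-v,-u)$ & $(2,2)$ & $3/2$ & 5\\
4b & 2 & $(v,-v,-u,u)$ & $(2,2)$ & $1/2$ & 5\\
\hline
5a & 5 & $(u,v,0,-v,-u)$ & $(2,1)$ & 2 & 6\\
5b & 3 & $(v,0,-v,-u,u)$ & $(2,1)$ & 1 & 6\\
5c & 4 & $(u,v,-v,-u,0)$ & $(1,2)$ & 4 & 2\\
5d & 1 & $(0,u,v,-v,-u)$ & $(1,2)$ & 0 & 2\\
5e & 2 & $(v,-v,-u,0,u)$ & $(1,2)$ & 3 & 2\\
\hline
6a & 5 & $(u,v,0,-v,-u,0)$ & $(1,1)$ & 2 & 8\\
6b & 1 & $(0,u,v,0,-v,-u)$ & $(1,1)$ & 0 & 2\\
6c & 3 & $(v,0,-v,-u,0,u)$ & $(1,1)$ & 1 & 8
\end{tabular}
\medskip
\caption{}\label{cases}
\end{table}

The Stokes factors of \eqref{mu} are built from $N-1$ numbers $s_1,\dots,s_{N-1}$, defined in Lemma \ref{shape}. We put $s_r^\R=\om^{-r\sigma}s_r$, with $\sigma$ as in the table. For $r=1,2$ this is the normalization of \cite{GIL1}.

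\medskip

\no{\bf Theorem B.} {\em In each of the ten cases, take a solution given by Theorem A and put
\[
X=2\cos\tfrac\pi N(\ga+k),\qquad Y=2\cos\tfrac\pi N(\de+k+2).
\]
The Stokes data is independent of $x$ and is determined by the two real numbers $s_1^\R,s_2^\R$. These are:
\[
\begin{array}{lll}
N=4: & s_1^\R=X+Y, & -s_2^\R=2+XY,\\[2pt]
N=5: & s_1^\R=1+X+Y,\quad & -s_2^\R=2+X+Y+XY,\\[2pt]
N=6: & s_1^\R=X+Y, & -s_2^\R=1+XY.
\end{array}
\]
The map $(\ga,\de)\mapsto(s_1^\R,s_2^\R)$ is injective on the region \eqref{triangle}.}

\begin{remark}
For $N=5$ these are the formulae of \cite{GIL1}. For $N=4$ and $N=6$, that paper uses $k=1$ and $k=2$ respectively, and computes $\pm s_1^\R$. Adding $N$ to $k$ changes the signs of $X$ and $Y$. Hence the sign there is $+$ in case 6b and $-$ in cases 4a, 4b, 6a, 6c.
\end{remark}

\begin{remark}
Every radial solution on $\C^\ast$ has asymptotics of the kind in Theorem A. This is a separate result \cite[Appendix C]{GIL2}, which we neither use nor reprove.
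\end{remark}

\section{Existence and uniqueness: proof of Theorem A}\label{existence}

Let $\h$ be a finite-dimensional Euclidean space. Take finitely many linear forms $\ell_i$ which span $\h^\ast$, and constants $c_i>0$ with $\sum c_i\ell_i=0$. Put
\[
V(y)=\sum c_i\bigl(e^{\ell_i(y)}-1\bigr),\qquad y\in\h.
\]
System \eqref{pde} is the equation $\Delta y=\nabla V(y)$ for $y=(u,v)\in\R^2$, where
\[
(\ell_0,\ell_1,\ell_2)=(au,\ v-u,\ -bv),\qquad (c_0,c_1,c_2)=(4/a,\ 4,\ 4/b).
\]
With $m=(\ga,\de)$, condition \eqref{triangle} says that $\ell_i(m)\ge-2$ for all $i$. So Theorem A is contained in the following statement. Part (iii) will be used for Theorem B.

\begin{proposition}\label{main}
Let $m\in\h$ satisfy $\ell_i(m)\ge-2$ for all $i$. There is a unique smooth solution $y:\C^\ast\to\h$ of $\Delta y=\nabla V(y)$ such that $y\to0$ at $\infty$ and $y=(m+o(1))\log|z|$ at $0$. Moreover:

{\rm(i)} $y$ depends only on $x=|z|$.

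{\rm(ii)} If $\ell_i(m)>-2$ for all $i$, then $y-m\log x$ converges as $x\to0$.

{\rm(iii)} Along some sequence $x\to0$ we have $xy_x\to m$ and $x^2e^{\ell_i(y)}\to0$ for all $i$.
\end{proposition}

We use two properties of $V$. It is convex, and
\begin{equation}\label{coercive}
V(y)\ge\kappa|y|^2\quad\text{for some }\kappa>0.
\end{equation}
To see \eqref{coercive}, write $V=\sum c_i(e^{\ell_i}-1-\ell_i)$. Every term is nonnegative, and is at least $\frac12c_i\ell_i^2$ where $\ell_i\ge0$. The assumptions on the $\ell_i$ make $\max_i\ell_i$ positive on the unit sphere, so it has a positive lower bound there. This gives \eqref{coercive}.

The proof of the proposition has three parts: (a) uniqueness, (b) existence, (c) asymptotics.

\medskip

\no{\em (a) Uniqueness.} Let $y,\tilde y$ be two solutions, not assumed radial, and let $h=|y-\tilde y|$. Where $h>0$, the Cauchy--Schwarz inequality and the convexity of $V$ give
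\[
h\,\Delta h\ \ge\ (y-\tilde y)\cdot\Delta(y-\tilde y)
=(y-\tilde y)\cdot\bigl(\nabla V(y)-\nabla V(\tilde y)\bigr)\ \ge\ 0.
\]
As $h$ is continuous and nonnegative, it is subharmonic on $\C^\ast$. For $\varepsilon,\rho>0$, the subharmonic function $h-\varepsilon\log(\rho/|z|)$ tends to $-\infty$ at $0$. Hence
\[
h(z)\le\varepsilon\log(\rho/|z|)+\max_{|z'|=\rho}h(z')\qquad(0<|z|\le\rho).
\]
Letting $\varepsilon\to0$ and then $\rho\to\infty$, we obtain $h=0$.

\medskip

\no{\em (b) Existence.} In the variable $t=\log x$, the equation for a radial solution is
\begin{equation}\label{ode}
\ddot y=e^{2t}\nabla V(y).
\end{equation}
Let $\chi$ be the indicator function of $(-\infty,0)$. For locally absolutely continuous curves $y:\R\to\h$, define
\begin{equation}\label{action}
\cE(y)=\int_\R\Bigl(\tfrac12|\dot y-\chi m|^2+e^{2t}V(y)\Bigr)dt,
\qquad \cJ(y)=\cE(y)+m\cdot y(0).
\end{equation}

First, $\cE$ is finite on the curve
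\begin{equation}\label{curve}
y(t)=f(t)\,m,\qquad
f(t)=\begin{cases}t+\log(1-t)&(t\le0),\\ 0&(t\ge0).\end{cases}
\end{equation}
Indeed $f\le0$, so $\ell_i(fm)\le-2f$. This is the only place where we use $\ell_i(m)\ge-2$. For $t<0$ we have $\dot f-1=-(1-t)^{-1}$ and $e^{2t-2f}=(1-t)^{-2}$. Thus the integrand is at most $(\frac12|m|^2+\sum c_i)(1-t)^{-2}$ for $t<0$, and it vanishes for $t>0$.

Next, let $y$ be any curve with $\cE(y)<\infty$. By \eqref{coercive} we have $\int_0^\infty(|\dot y|^2+|y|^2)\,dt\le C\cE(y)$, with $C$ independent of $y$. So $|y|^2$ and its derivative are integrable on $(0,\infty)$, and therefore
\begin{equation}\label{infinity}
\lim_{t\to\infty}y(t)=0,\qquad
|y(0)|^2\le\int_0^\infty2|y||\dot y|\,dt\le C\cE(y).
\end{equation}
It follows that $\cJ\ge\cE-|m|\sqrt{C\cE}$. Hence $\inf\cJ$ is finite, and both $\cE(y_\nu)$ and $y_\nu(0)$ are bounded along a minimizing sequence $y_\nu$.

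After passing to a subsequence, $y_\nu(0)$ converges to some $y_\ast$, and $\dot y_\nu-\chi m$ converges weakly in $L^2(\R)$ to some $g$. Then $y_\nu$ converges pointwise to
\[
y(t)=y_\ast+\int_0^t(g+\chi m).
\]
Weak lower semicontinuity of the $L^2$ norm and Fatou's lemma give $\cJ(y)\le\inf\cJ$. So $y$ is a minimizer.

For a test function $\eta\in C_c^\infty(\R,\h)$ we have $\int\chi m\cdot\dot\eta=m\cdot\eta(0)$. The terms containing $m$ therefore cancel in the first variation of $\cJ$, which leaves
\[
\int_\R\bigl(\dot y\cdot\dot\eta+e^{2t}\nabla V(y)\cdot\eta\bigr)dt=0.
\]
Thus \eqref{ode} holds in the sense of distributions. Its right-hand side is continuous, so $y$ is $C^2$, and then smooth.

\medskip

\no{\em (c) Asymptotics.} The condition at $\infty$ is \eqref{infinity}. For $t<0$, the Cauchy--Schwarz inequality gives
\[
|y(t)-y(0)-mt|\le\sqrt{2\cE(y)\,|t|}.
\]
So $y=(m+o(1))t$ as $t\to-\infty$. This proves existence, and (i) follows from (a).

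The integrand of $\cE(y)$ is nonnegative and integrable, so it tends to zero along some sequence $t\to-\infty$. Since $c_ie^{\ell_i}\le V+\sum_j c_j$, this proves (iii).

Finally, suppose that all $\ell_i(m)>-2$. As $2t+\ell_i(y)=(2+\ell_i(m)+o(1))t$, equation \eqref{ode} gives $\ddot y=O(e^{\varepsilon t})$ as $t\to-\infty$, for some $\varepsilon>0$. Hence $\dot y$ has a limit, which is $m$ by (iii), and $\dot y-m=O(e^{\varepsilon t})$. Integrating once more gives (ii). This completes the proof of Proposition \ref{main} and of Theorem A. \qed

\section{The Stokes multipliers: proof of Theorem B}\label{stokes}

\subsection{The computation for arbitrary $N$}

Let $w$ be a radial solution of \eqref{toda} on $\C^\ast$. The variable $\mu$ ranges over the universal cover of $\C^\ast$, where multiplication by $\om$ adds $2\pi/N$ to $\arg\mu$. Let $\cS_x$ be the $N$-dimensional space of vector solutions of \eqref{mu} for fixed $x$. Since $d^{-1}Wd=\om W$ and $d^{-1}W^Td=\om^{-1}W^T$, the operator
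\[
(R\psi)(\mu)=d^{-1}\psi(\om\mu)
\]
preserves the solutions of each of \eqref{mu} and \eqref{x}. We compute the characteristic polynomial of $R^{-1}$ on $\cS_x$ twice: from the Stokes data, and by letting $x\to0$.

\medskip

\no{\bf Step 1: Canonical solutions.}

We quote the following classical fact \cite[Proposition 1.1 and Theorem 1.4]{FIKN}.

\smallskip

{\em Consider $\Psi_\mu=(A_0+A_1\mu^{-1}+A_2\mu^{-2})\Psi$. Suppose that $P^{-1}A_0P=\Lambda$ is diagonal with distinct entries $\la_j$, and that $P^{-1}A_1P$ has zero diagonal. Let $\Sigma$ be an open sector which, for each pair $i\ne j$, contains exactly one ray on which $\mathrm{Re}\,\mu(\la_i-\la_j)=0$. Then there is a unique fundamental solution $\Phi$ such that $\Phi e^{-\mu\Lambda}\to P$ as $\mu\to\infty$ in closed subsectors of $\Sigma$.}

\smallskip

For \eqref{mu} we take $P=\frac1Ne^w(\om^{-ij})_{i,j}$. Its columns satisfy
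\[
W^TP_j=\om^jP_j,\qquad d^{-1}P_j=P_{j+1}.
\]
So $\Lambda=xd$. Each diagonal entry of $P^{-1}w_xP$ is $\frac1N\sum(w_j)_x=0$. For integers $i,j$ we have
\begin{equation}\label{arg}
\arg(\om^i-\om^j)=\tfrac\pi2+\tfrac\pi N(i+j)\qquad\text{if }0<i-j<N.
\end{equation}
Hence the quoted fact applies to each of the sectors
\[
\Sigma_q=\bigl\{-\tfrac\pi Nq<\arg\mu<\pi-\tfrac\pi N(q-1)\bigr\},\qquad q\in\Z.
\]
Let $\Phi_q$ be the resulting solution, and let $\phi^q_j\in\cS_x$ be its $j$-th column. The Stokes factors $K_q$ are defined by
\[
\Phi_q=\Phi_{q+1}K_q.
\]
The Stokes matrices are products of $N$ consecutive factors.

We have $\om\Sigma_{q+2}=\Sigma_q$ and $d^{-1}P_j=P_{j+1}$. So the matrix whose column $j+1$ is $R\phi^q_j$ has the asymptotics that characterize $\Phi_{q+2}$. By uniqueness,
\begin{equation}\label{rotate}
R\phi^q_j=\phi^{q+2}_{j+1}.
\end{equation}

\no{\bf Step 2: The Stokes factors.}

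\begin{lemma}\label{shape}
Put $s_r=(K_r)_{r0}$ for $1\le r\le N-1$. Then
\[
K_q=I+\sum s_{i-j}E_{ij},
\]
where the sum is over the integers $i,j$ with $i+j=q$ and $0<i-j<N$.
\end{lemma}

\begin{proof}
We have $e^{x\mu d}K_qe^{-x\mu d}\to I$ along every ray in the half-plane $\Sigma_q\cap\Sigma_{q+1}$, that is, for $-\frac\pi Nq<\arg\mu<\pi-\frac\pi Nq$. So the diagonal entries of $K_q$ are $1$. An off-diagonal entry $(K_q)_{ij}$ vanishes unless $\mathrm{Re}\,\mu(\om^i-\om^j)<0$ throughout this half-plane. Choose representatives with $0<i-j<N$. By \eqref{arg}, the condition is $i+j\equiv q\pmod{2N}$. Adding a common multiple of $N$ to $i$ and $j$, we can make $i+j=q$. Finally, \eqref{rotate} gives $(K_{q+2})_{i+1,j+1}=(K_q)_{ij}$, so $(K_{i+j})_{ij}=(K_{i-j})_{i-j,0}=s_{i-j}$.
\end{proof}

To compare with \cite{GIL1}, note that the variable there is $\mu/x$, which does not change the Stokes factors. The matrix $P$ is the same, and the initial sector is $\Sigma_{\lceil N/2\rceil}$. The factors $Q_1,Q_{1+1/N}$ of \cite{GIL1} are thus $K_1,K_0$ for $N=4$, and $K_2,K_1$ for $N=5,6$. In all cases the entries called $s_1,s_2$ there are our $s_1,s_2$.

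\medskip

\no{\bf Step 3: The characteristic polynomial.}

\begin{lemma}\label{charpoly}
The characteristic polynomial of $R^{-1}$ on $\cS_x$ is
\[
p(\la)=\la^N-s_1\la^{N-1}-\dots-s_{N-1}\la-1.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{shape}, column $0$ of the equation $\Phi_q=\Phi_{q+1}K_q$ reads
\[
\phi^q_0=\phi^{q+1}_0\quad(-N\le q\le0),\qquad
\phi^q_0=\phi^{q+1}_0+s_q\phi^{q+1}_q\quad(1\le q\le N-1).
\]
So $\phi^{-N}_0=\dots=\phi^1_0$; call this solution $\psi$. By \eqref{rotate} we have $\phi^{r+1}_r=R^r\phi^{1-r}_0=R^r\psi$ for $1\le r\le N-1$. Therefore
\begin{equation}\label{partial}
\phi^q_0=\psi-\sum_{1\le r<q}s_rR^r\psi\qquad(-N\le q\le N).
\end{equation}
Also $\phi^N_0=\phi^N_N=R^N\phi^{-N}_0=R^N\psi$. So the case $q=N$ of \eqref{partial}, multiplied by $R^{-N}$, says that $p(R^{-1})\psi=0$.

By \eqref{partial}, the span of the vectors $R^n\psi$ ($n\in\Z$) contains $\phi^0_j=R^j\phi^{-2j}_0$ whenever $|j|\le N/2$. These are all the columns of $\Phi_0$, so the span is $\cS_x$. Thus $\psi$ is a cyclic vector for $R^{-1}$. The monic polynomial $p$ has degree $N$ and annihilates $\psi$, so it is the characteristic polynomial.
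\end{proof}

\no{\bf Step 4: The limit $x\to0$.}

\begin{proposition}\label{formula}
Suppose that, along some sequence $x\to0$, we have $xW\to0$ and $2xw_x\to\Gamma=\diag(\ga_0,\dots,\ga_{N-1})$. Then, for every $x>0$,
\begin{equation}\label{product}
\la^N-s_1\la^{N-1}-\dots-s_{N-1}\la-1=\prod_{j=0}^{N-1}\bigl(\la-\om^{j+\ga_j/2}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Equations \eqref{mu} and \eqref{x} are compatible on a simply connected domain. Their common solutions therefore form a space which restricts isomorphically to each $\cS_x$. Restriction commutes with $R$, so the polynomial $p$ is independent of $x$.

Let $G_x$ be the fundamental solution of \eqref{mu} with $G_x(1)=I$. Evaluation at $\mu=1$ shows that the matrix of $R^{-1}$, in the basis of columns of $G_x$, is $d\,G_x(\om^{-1})$. On the arc $\mu=e^{\ii\theta}$, $-2\pi/N\le\theta\le0$, we have
\[
\partial_\theta G_x=\ii\bigl(-e^{-\ii\theta}xW-xw_x+e^{\ii\theta}xW^T\bigr)G_x.
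\]
Along the given sequence, the coefficient converges uniformly to $-\ii\Gamma/2$. Hence $d\,G_x(\om^{-1})$ converges to $d\,e^{\pi\ii\Gamma/N}=\diag(\om^{j+\ga_j/2})$, and $p$ is the characteristic polynomial of this limit.
\end{proof}

\subsection{The ten cases}

Take a solution given by Theorem A. The square of each nonzero entry of $xW$ is one of the numbers $x^2e^{\ell_i(y)}$. So Proposition \ref{main}(iii) is the hypothesis of Proposition \ref{formula}, with $(\ga_0,\dots,\ga_{N-1})$ obtained from Table \ref{cases} by replacing $u,v$ with $\ga,\de$.

Replacing $\la$ by $\om^\sigma\la$ in \eqref{product}, we find that
\[
\la^N-s_1^\R\la^{N-1}-s_2^\R\la^{N-2}-\cdots
\]
has the roots $e^{\pi\ii(\ga_j+2j-2\sigma)/N}$. From the table, four of these are
\[
e^{\pm\pi\ii(\ga+k)/N},\qquad e^{\pm\pi\ii(\de+k+2)/N}.
\]
The remaining roots come from the zero entries: they are $1$ if $N=5$, and $\pm1$ if $N=6$. Hence the polynomial is
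\[
(\la^2-X\la+1)(\la^2-Y\la+1)\cdot
\begin{cases}1&(N=4),\\ \la-1&(N=5),\\ \la^2-1&(N=6).\end{cases}
\]
Its coefficients of $\la^{N-1}$ and $\la^{N-2}$ give the formulae of Theorem B.

Conversely, $s_1^\R$ and $s_2^\R$ determine $X+Y$ and $XY$. They therefore determine the whole polynomial and, by Lemma \ref{shape}, every Stokes factor. They also determine $(\ga,\de)$. Indeed, put
\[
\alpha=\tfrac\pi N\bigl(\ga+\tfrac2a\bigr),\qquad \beta=\tfrac\pi N\bigl(\de+2+\tfrac2a\bigr).
\]
Then \eqref{triangle} says that $0\le\alpha\le\beta\le\pi$. Since $k\equiv2/a\pmod N$, we have $(X,Y)=\pm(2\cos\alpha,2\cos\beta)$, with a sign depending only on the case. So the unordered pair $\{X,Y\}$ determines $\alpha$ and $\beta$. This completes the proof of Theorem B. \qed

\begin{remark}
Let $D$ be the permutation matrix of $j\mapsto l-1-j$. Then $DwD=-w$ and $DWD=W^T$, so $\Psi(\mu)\mapsto D\Psi(1/\mu)$ preserves \eqref{mu}. The Stokes data at $\mu=0$ is thus equivalent to that at $\mu=\infty$. By the injectivity in Theorem B, the numbers $s_1^\R,s_2^\R$ single out the solution among those of Theorem A, and hence fix its connection matrix as well.
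\end{remark}

\begin{remark}
For arbitrary $N\ge3$, apply Proposition \ref{main} with $\h=\{y\in\R^N:\sum y_j=0\}$, $\ell_j=y_{j+1}-y_j$, $c_j=4$ and $y=2w$. We obtain a unique solution of \eqref{toda} with $w\to0$ at $\infty$ and $2w_j=(\ga_j+o(1))\log|z|$ at $0$, whenever $\sum\ga_j=0$ and $\ga_{j+1}-\ga_j\ge-2$ for all $j$. By uniqueness, $\ga_j+\ga_{l-1-j}=0$ for all $j$ implies $w_j+w_{l-1-j}=0$ for all $j$. The Stokes data is given by \eqref{product}. This recovers the corresponding results of \cite{Mo1,Mo2,GIL4}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CV91} S. Cecotti and C. Vafa, \emph{Topological--anti-topological fusion}, Nuclear Phys. B 367 (1991), 359--461.

\bibitem{CV93} S. Cecotti and C. Vafa, \emph{On classification of $N=2$ supersymmetric theories}, Comm. Math. Phys. 158 (1993), 569--644.

\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, \emph{The ODE/IM correspondence}, J. Phys. A 40 (2007), R205--R283.

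\bibitem{FIKN} A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, Math. Surveys Monogr. 128, Amer. Math. Soc., 2006.

\bibitem{GH} M. A. Guest and N.-K. Ho, \emph{A Lie-theoretic description of the solution space of the tt*-Toda equations}, arXiv:1801.10445.

\bibitem{GIL1} M. A. Guest, A. R. Its and C.-S. Lin, \emph{Isomonodromy aspects of the tt* equations of Cecotti and Vafa I. Stokes data}, Int. Math. Res. Not. (2015); arXiv:1209.2045.

\bibitem{GIL2} M. A. Guest, A. R. Its and C.-S. Lin, \emph{Isomonodromy aspects of the tt* equations of Cecotti and Vafa II. Riemann--Hilbert problem}, Comm. Math. Phys. 336 (2015), 337--380; arXiv:1312.4825.

\bibitem{GIL4} M. A. Guest, A. R. Its and C.-S. Lin, \emph{The tt*-Toda equations of $A_n$ type}, arXiv:2302.04597.

\bibitem{GL} M. A. Guest and C.-S. Lin, \emph{Nonlinear PDE aspects of the tt* equations of Cecotti and Vafa}, J. Reine Angew. Math. 689 (2014), 1--32.

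\bibitem{Ha} Y. Hateruma, \emph{Distinguished bases and the braid group action for solutions of the tt*-Toda equations}, arXiv:2610.14078.

\bibitem{LM1} Q. Li and T. Mochizuki, \emph{Complete solutions of Toda equations and cyclic Higgs bundles over non-compact surfaces}, Int. Math. Res. Not. (2025), rnaf081.

\bibitem{LM2} Q. Li and T. Mochizuki, \emph{Isolated singularities of Toda equations and cyclic Higgs bundles}, arXiv:2010.06129.

\bibitem{Mi} N. Miyatake, \emph{Generalized Kazdan--Warner equations associated with a linear action of a torus on a complex vector space}, Geom. Dedicata 214 (2021), 651--669.

\bibitem{Mo1} T. Mochizuki, \emph{Harmonic bundles and Toda lattices with opposite sign}, arXiv:1301.1718.

\bibitem{Mo2} T. Mochizuki, \emph{Harmonic bundles and Toda lattices with opposite sign II}, Comm. Math. Phys. 328 (2014), 1159--1198.

\bibitem{Sib} Y. Sibuya, \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, 1975.

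\bibitem{Sim} C. T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990), 713--770.

\bibitem{Ta} C. H. Taubes, \emph{Arbitrary $N$-vortex solutions to the first order Ginzburg--Landau equations}, Comm. Math. Phys. 72 (1980), 277--292.

\end{thebibliography}

\end{document}
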